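\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[top=1.5in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\too}{\longrightarrow}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nB}{\overline{B}}
\DeclareMathOperator{\Ad}{Ad}

\title{A short proof of Whittaker reduction for group-valued moment maps}
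\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B\u{a}libanu's theorem that Hamiltonian Poisson actions of a semisimple complex Poisson--Lie group can be reduced along generalized Steinberg slices. The reduction level is a double coset, and the Poisson--Lie form of Noether's theorem shows that the relevant Hamiltonian flows do not leave it. The proof needs no formula for a Poisson bivector and no general theory of Poisson or Dirac reduction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $G$ be a connected semisimple complex group, let $N$ be a maximal unipotent subgroup, and let $f\in\g$ be a regular nilpotent element opposite to $N$. The Whittaker reduction \cite{Kos, GG} of a Poisson manifold $M$ with moment map $\mu:M\too\g$ is the quotient
\[\mu^{-1}(f+\n^\perp)/N.\]
Its Poisson bracket comes from Noether's theorem. Along the Hamiltonian flow of an $N$-invariant function the moment map moves only in the directions of $\n^\perp$, and the level $f+\n^\perp$ is stable under these translations. In this note we show that the multiplicative version of the construction has an equally simple explanation.

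\subsection*{Multiplicative Whittaker reduction}
Extending work of Steinberg \cite{Ste}, Sevostyanov \cite{Sev}, He and Lusztig \cite{HL}, and Duan \cite{Dua} attached to suitable Weyl group elements $w$ a transversal slice $\Sigma$ to the conjugacy classes of $G$. It is a cross-section for the conjugation action of a unipotent group $U$ on a larger variety $\Omega=UZwU$, where $Z$ is reductive. Sevostyanov obtained a Poisson structure on $\Sigma$ by reduction, after twisting the standard $r$-matrix by the Cayley transform of $w$, and Malten \cite{Mal} determined which twists allow such a reduction. A quasi-Poisson version was given by B\u{a}libanu and Mayrand \cite{BM}.

B\u{a}libanu \cite{Bal} treated arbitrary Poisson actions of the standard Poisson--Lie group $G$ which have a moment map $\mu:M\too G$. Her main result \cite[Theorem 3.7]{Bal} concerns the diagram
\begin{equation*}
\begin{tikzcd}[row sep=large]
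\mu^{-1}(\Sigma)\arrow[r, hook]\arrow[rd,swap, "\sim"] &\mu^{-1}(\Omega)\arrow[r, hook, "\jmath"]\arrow[d, "q"] &M\\
&Q\coloneqq\mu^{-1}(\Omega)/U &
\end{tikzcd}
\end{equation*}
and the orthogonal complement $\cc$ of the fixed subspace $\ft^w$ in the Cartan subalgebra $\ft$.

\begin{theorem*}[B\u{a}libanu]
There is a unique Poisson bracket on $Q$ such that
\[q^*\{f_1,f_2\}_Q=\jmath^*\{F_1,F_2\}\]
whenever $f_1,f_2\in\OO_Q$ and $F_1,F_2\in\OO_M$ are $\cc$-invariant functions with $\jmath^*F_i=q^*f_i$.
\end{theorem*}

The proof in \cite{Bal} starts from the root-vector formula of Evens and Lu \cite{EL} for the Poisson bivector on the target of $\mu$, and contracts it with the conormal bundle of $\Omega$. It then bounds the characteristic distribution of $\Omega$, transfers both results to $M$, and applies a general criterion for reduction along submanifolds which need not be coisotropic.

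\subsection*{Summary of results}
We reprove this theorem as Theorem \ref{main}, both for complex manifolds and for smooth varieties. The steps just listed are replaced by one observation. The level $\Omega$ is the double coset $KwK$ of the group $K=UZ$, and
\begin{center}
\emph{the annihilator of $\uu+\cc$ in the dual Lie algebra $\g^*\subset\g\oplus\g$ is contained in $\kk\oplus\kk$.}
\end{center}
Now $\g^*$ acts on $G$ by left and right translations. By Noether's theorem, the Hamiltonian vector field of a $\cc$-invariant lift is therefore tangent to $\mu^{-1}(\Omega)$, and so the reduced bracket does not depend on the choice of lifts. Since $\kk\oplus\kk$ is a Lie subalgebra, the same observation shows that the bracket of two lifts is again a lift. This gives $U$-invariance and the Jacobi identity at once.

The tools we use are standard. The formula for the derivative of a bracket under a Poisson action goes back to Semenov-Tian-Shansky \cite{STS}, and our form of Noether's theorem is the transpose of the moment map condition of Lu \cite{Lu}, in the global setting of \cite{AKS, BC}. Annihilators in $\g^*$ play a similar role in Sevostyanov's reduction \cite{Sev} for the twisted $r$-matrix. The closest argument in spirit is that of Li-Bland and \v{S}evera \cite[Section 3]{LS}, who reduce quasi-Poisson manifolds along submanifolds of $G$ which are stable under a subgroup of $G\times G$. The use of $\cc$-invariant lifts and of the subalgebra $\uu+\cc$ is due to \cite{Bal}, and so is the short computation in Lemma \ref{lifts}, which we give in full.

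\subsection*{Structure of the paper}
Section \ref{first} derives two identities from the definitions of a Poisson action and of a moment map. Section \ref{second} recalls the slices and proves the theorem.

\section{Review of Poisson actions}
\label{first}
We fix conventions for Poisson actions in Section \ref{1.1} and for their moment maps in Section \ref{1.2}. Throughout, $(M,\pi)$ is a complex Poisson manifold and $\OO_M$ is its sheaf of holomorphic functions. We write $\pi^\#(a)=\pi(a,\cdot)$, so that $\pi^\#(dF)=\{F,\cdot\}$. The left and right translates of $x\in\g$ to a point $g\in G$ are denoted by $gx$ and $xg$.

\subsection{The standard Poisson--Lie structure}
\label{1.1}
Let $B$ and $\nB$ be opposite Borel subgroups of $G$ which meet in the maximal torus $T$, and let $\kappa$ be the Killing form. Write $x=x_++x_0+x_-$ for the components of $x$ in $\g=\n\oplus\ft\oplus\overline{\n}$. We realize the dual of $\g$ as the Lie subalgebra
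\[\g^*=\left\{(x,y)\in\bb\oplus\overline{\bb}\mid x_0+y_0=0\right\}\subset\g\oplus\g,\qquad\langle\xi,(x,y)\rangle=\kappa(\xi,x-y).\]
The \emph{standard Poisson--Lie structure} is the multiplicative Poisson bracket $\{\cdot,\cdot\}_G$ whose linearization at the identity is the Lie bracket of $\g^*$.

Suppose that $G$ acts on $M$. Let $\rho(\xi)$ be the vector field whose flow is $\exp(t\xi)$, and abbreviate $\rho(\xi)F$ to $\xi F$. Let $\rho^*:T^*_M\too\g^*$ be the transpose of $\rho$, so that $\langle\xi,\rho^*dF\rangle=\xi F$. The action is \emph{Poisson} if $G\times M\too M$ is a Poisson map, which means that
\[\{F_1,F_2\}(gm)=\{F_1(g\,\cdot),F_2(g\,\cdot)\}(m)+\{F_1(\cdot\,m),F_2(\cdot\,m)\}_G(g).\]
Setting $g=\exp(t\xi)$ and differentiating at $t=0$ gives our first identity,
\begin{equation}
\label{leibniz}
\xi\{F_1,F_2\}=\{\xi F_1,F_2\}+\{F_1,\xi F_2\}+\langle\xi,[\rho^*dF_1,\rho^*dF_2]\rangle.
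\end{equation}

\subsection{Moment maps and Noether's theorem}
\label{1.2}
The dual group $G^*=B\times_T\nB\subset G\times G$, whose Lie algebra is $\g^*$, acts on $G$ by $(b_1,b_2)\cdot g=b_1gb_2^{-1}$. The infinitesimal action at $g$ is
\[\sigma_g:\g^*\too T_gG,\qquad\sigma_g(x,y)=xg-gy.\]
It is an isomorphism when $g$ lies in the open orbit $B\nB$. Each $\xi\in\g$ therefore determines a $1$-form $\alpha_\xi$ on $B\nB$ by the rule
\[\alpha_\xi(\sigma_g(\eta))=\langle\xi,\eta\rangle\qquad\text{for all }\eta\in\g^*.\]
These forms are induced by the invariant $1$-forms of $G^*$. We compare conventions in Remark \ref{conventions}.

\begin{definition}[{\cite[Section 2.4]{Bal}}]
\label{defn}
A \emph{moment map} for a Poisson action of $G$ on $M$ is a map $\mu:M\too G$, equivariant for conjugation, such that $\rho(\xi)=\pi^\#(\mu^*\alpha_\xi)$ on the dense open set $\mu^{-1}(B\nB)$ for all $\xi\in\g$.
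\end{definition}

Pairing this condition with a covector $a\in T^*_mM$ gives $\langle\xi,\rho^*a\rangle=-\alpha_\xi(\mu_*\pi^\#(a))$ for all $\xi$. By the definition of $\alpha_\xi$, this says that
\begin{equation}
\label{noether}
\mu_*\pi^\#(a)=-\sigma_{\mu(m)}(\rho^*a).
\end{equation}
Both sides are defined and continuous on all of $T_M^*$, so \eqref{noether} holds at every point of $M$. This is our second identity, the Poisson--Lie form of Noether's theorem.

\section{Multiplicative Whittaker reduction}
\label{second}
We recall the slices in Section \ref{2.1}. In Section \ref{2.2} we prove two lemmas about tangent vectors to the reduction level, and in Section \ref{2.3} we deduce the theorem.

\subsection{Slices and double cosets}
\label{2.1}
Let $w$ be a Weyl group element chosen as in \cite{Sev}, \cite{HL}, or \cite{Dua}, and use the same letter for its representative in $N_G(T)$. In these constructions the roots fixed by $w$ are the roots of the Levi factor $L\supset T$ of a parabolic subgroup $P\supset B$. Let $U$ be the unipotent radical of $P$, whose roots are the positive roots not fixed by $w$, and let $\overline{U}$ be its opposite. Set
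\[Z\coloneqq T^w[L,L],\qquad\Sigma\coloneqq(U\cap w\overline{U}w^{-1})Zw,\qquad\Omega\coloneqq UZwU.\]
The slice theorem of these papers (see \cite[Theorem 1.2]{Dua}) states that $\Sigma$ is transverse to the conjugacy classes, and that conjugation is an isomorphism $U\times\Sigma\too\Omega$.

As in \cite{Bal}, this is what makes the reduced space a manifold, and we use it for nothing else. Fix a Poisson action of $G$ on $M$ with moment map $\mu$. By equivariance $\mu$ is transverse to $\Sigma$ and to $\Omega$, so
\[S\coloneqq\mu^{-1}(\Omega)\cong U\times\mu^{-1}(\Sigma)\]
is a submanifold of $M$ with $T_S=\mu_*^{-1}(T_\Omega)$. We write $\jmath:S\too M$ for the inclusion and $q$ for the projection onto $Q\coloneqq S/U\cong\mu^{-1}(\Sigma)$.

Let $K\coloneqq UZ$. Since $Z$ normalizes $U$ and $w$ normalizes $Z$, this is a subgroup of $P$ and
\begin{equation}
\label{coset}
\Omega=KwK,\qquad\text{so that}\qquad T_g\Omega=\kk g+g\kk\quad\text{for all }g\in\Omega.
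\end{equation}
The Lie algebra $\kk$ is spanned by $\ft^w$ and the root spaces of $\p$. Let $\ft=\ft^w\oplus\cc$ be the orthogonal decomposition, so that $\cc=(1-w)\ft$ is stable under $w$ and centralized by $L$. Since $\uu^\perp=\p$ with respect to $\kappa$,
\begin{equation}
\label{perp}
(\uu+\cc)^\perp=\kk.
\end{equation}

\subsection{Tangent vectors to the reduction level}
\label{2.2}
The first lemma is the observation on which the proof rests.

\begin{lemma}
\label{tangent}
Let $m\in S$, and suppose that $a\in T^*_mM$ vanishes on $\rho(\uu+\cc)$. Then $\rho^*a\in\kk\oplus\kk$, and $\pi^\#(a)$ is tangent to $S$.
\end{lemma}
\begin{proof}
Write $\rho^*a=(x,y)$. By assumption the element
\[x-y=x_++2x_0-y_-\]
is orthogonal to $\uu+\cc$, so it lies in $\kk$ by \eqref{perp}. Since $\kk$ is spanned by $\ft^w$ and by root spaces, it contains $x_+$, $x_0$, and $y_-$. Hence it contains $x=x_++x_0$ and $y=y_--x_0$. Writing $g=\mu(m)$, equations \eqref{noether} and \eqref{coset} now give $\mu_*\pi^\#(a)=gy-xg\in T_g\Omega$.
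\end{proof}

The second lemma provides the lifts. Its first part is the computation that appears in \cite[Corollary 3.6]{Bal}.

\begin{lemma}
\label{lifts}
Let $m\in S$. If $c\in\cc$ and $\rho(c)$ is tangent to $S$ at $m$, then $c=0$. Consequently, every germ at $m$ of a function on $S$ extends to a $\cc$-invariant germ on $M$.
\end{lemma}
\begin{proof}
Write $g=\mu(m)=k_1wk_2$ with $k_1,k_2\in K$. By equivariance and \eqref{coset} we have $cg-gc\in\kk g+g\kk$. Translating by $k_1^{-1}$ on the left and by $(wk_2)^{-1}$ on the right,
\[\Ad_{k_1}^{-1}c-\Ad_w\Ad_{k_2}c\in\kk+\Ad_w\kk.\]
Since $L$ centralizes $c$, we have $\Ad_Kc\subset c+\uu$. So the element $c-w(c)$ of $\cc$ lies in $\kk+\Ad_w\kk$, which is orthogonal to $\cc$ by \eqref{perp}. Therefore $c=w(c)$, and $c\in\cc\cap\ft^w=0$.

We can now choose a local submanifold $Y\subset M$ which contains a neighborhood of $m$ in $S$ and satisfies $T_mM=\rho(\cc)_m\oplus T_mY$. The map $(c,y)\mapsto\exp(c)y$ identifies a neighborhood of $(0,m)$ in $\cc\times Y$ with a neighborhood of $m$ in $M$. Extend the given function to $Y$ arbitrarily, and then make it constant along the factor $\cc$. The result is $\cc$-invariant because $\cc$ is abelian.
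\end{proof}

\subsection{The reduced bracket}
\label{2.3}
By a \emph{lift} of $f\in\OO_Q$ we mean a locally defined $\cc$-invariant function $F\in\OO_M$ such that $\jmath^*F=q^*f$ on its domain.

\begin{theorem}
\label{main}
There is a unique Poisson bracket $\{\cdot,\cdot\}_Q$ on $Q$ such that
\begin{equation}
\label{charac}
q^*\{f_1,f_2\}_Q=\jmath^*\{F_1,F_2\}
\end{equation}
for all $f_1,f_2\in\OO_Q$ and all lifts $F_1,F_2$ of them. If $M$ is a smooth variety and $\pi$, $\mu$, and the action are algebraic, then this bracket is algebraic.
\end{theorem}
\begin{proof}
By Lemma \ref{lifts}, lifts exist near every point of $S$, and this proves uniqueness. Let $\I\subset\OO_M$ be the ideal of $S$. Every lift belongs to the sheaf
\[\A\coloneqq\left\{F\in\OO_M\mid\cc F=0\text{ and }\uu F\subset\I\right\}.\]
If $F\in\A$, then Lemma \ref{tangent} applies to $dF$ at every point of $S$. The Hamiltonian vector field of $F$ is therefore tangent to $S$, that is,
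\begin{equation}
\label{ideal}
\{\A,\I\}\subset\I.
\end{equation}

We claim that $\{\A,\A\}\subset\A$. Take $F_1,F_2\in\A$ and consider the three terms on the right side of \eqref{leibniz}.
\begin{itemize}
\item If $\xi\in\cc$, the first two terms are zero. So is the third, because $[\g^*,\g^*]\subset\n\oplus\overline{\n}$ pairs trivially with $\ft$.
\item If $\xi\in\uu$, the first two terms vanish on $S$ by \eqref{ideal}. So does the third, because along $S$ both $\rho^*dF_1$ and $\rho^*dF_2$ lie in the subalgebra $\kk\oplus\kk$ by Lemma \ref{tangent}, and $\kappa(\uu,\kk)=0$.
\end{itemize}
This proves the claim.

Now let $f_1$ and $f_2$ be functions on an open set $V\subset Q$. Two lifts of the same function differ by a section of $\I$. By \eqref{ideal}, the functions $\jmath^*\{F_1,F_2\}$ obtained from local lifts therefore glue to a function on $q^{-1}(V)$. This function is killed by $\uu$ by the claim, and $U$ is connected, so it is the pullback of a function $\{f_1,f_2\}_Q$ on $V$. The claim also shows that $\{F_1,F_2\}$ is a lift of $\{f_1,f_2\}_Q$. Since linear combinations and products of lifts are lifts as well, the bracket $\{\cdot,\cdot\}_Q$ inherits bilinearity, skew-symmetry, the Leibniz rule, and the Jacobi identity from $M$.

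Finally, suppose that the data are algebraic, and let $E\subset T^*_M|_S$ be the annihilator of $\rho(\uu+\cc)$. Since $U$ acts freely on $S$, Lemma \ref{lifts} shows that $E$ is an algebraic subbundle and that restriction to $T_S$ maps it onto $q^*T_Q^*$. By Lemma \ref{tangent}, the form $\pi|_E$ descends to an algebraic form on $q^*T_Q^*$. By \eqref{charac}, its restriction to $\mu^{-1}(\Sigma)\cong Q$ is the reduced bivector.
\end{proof}

We close with two remarks on the formulation of the theorem. Neither is used in the proof above.

\begin{remark}
\label{conventions}
Rescaling $\alpha_\xi$ or $\{\cdot,\cdot\}_G$ by a nonzero constant does not affect the argument. The form $\alpha_\xi$ pulls back to the right-invariant form $\xi^R$ on $G^*$ under $(b_1,b_2)\mapsto b_1b_2^{-1}$, and to the left-invariant form $-\xi^L$ under $(b_1,b_2)\mapsto b_1^{-1}b_2$. With these pairings the dressing action is conjugation and Definition \ref{defn} is a case of the definitions in \cite{AKS, BC}, as \cite{Bal} requires.

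In \cite[Section 2.4]{Bal} the symbol $\xi^L$ appears together with the map $b_1b_2^{-1}$. A literal reading of this combination gives no further examples. Indeed, equivariance and skew-symmetry imply that $\alpha_\xi(\xi g-g\xi)=0$ whenever $g=b_1b_2^{-1}$ lies in the closure of $\mu(M)$, and this would become
\[\kappa(\xi,\Ad_{b_1}\xi)=\kappa(\xi,\Ad_{b_2}\xi).\]
If $\beta$ is a positive root and $e_{\pm\beta}$ are nonzero root vectors, the equality fails for $\xi=e_{-\beta}$ and $g\in\exp(e_\beta)T$. Every non-central conjugacy class has such a point in its closure. So $\mu$ would be locally constant and the action trivial, in which case Definition \ref{defn} holds as well.
\end{remark}

\begin{remark}
As in \cite{Bal}, we obtain lifts by extending functions along local $\cc$-orbits, so they are holomorphic even when $M$ is a variety. Formula \eqref{charac} holds in particular for all regular lifts defined on Zariski open sets, and these alone already determine the bracket.

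To see this, let $C\subset T$ be the torus with Lie algebra $\cc$, let $S_0$ be a component of $S$, and let $X$ be the closure of $C\cdot S_0$. Then $X$ is stable under $CU$, and Lemma \ref{lifts} shows that its generic orbits have codimension $\dim q(S_0)$. By Rosenlicht's theorem \cite{Ros}, this codimension is the transcendence degree of $\mathbb{C}(X)^{CU}$. Restriction to $S_0$ embeds this field in $\mathbb{C}(q(S_0))$. By Sumihiro's theorem \cite{Sum}, $M$ is covered by $C$-stable affine open sets, and we choose one, $M'$, which meets $S_0$. An element of $\mathbb{C}(X)^{CU}$ is a ratio of two $C$-weight vectors of equal weight in $\mathbb{C}[X\cap M']$. Extending both to weight vectors in $\mathbb{C}[M']$ gives a regular lift near a general point of $S_0$. So a transcendence basis of $\mathbb{C}(q(S_0))$ has regular lifts, and the brackets of such a basis determine the bivector on $q(S_0)$.
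\end{remark}

\end{document}
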